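\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\lo}{\mathrm{O}}
\newcommand{\so}{\mathrm{o}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\dmin}{D_{\mathrm{inf}}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\id}{\mathbf{1}}
\allowdisplaybreaks[1]

\title{Exact Second-order Regret of Bandit Algorithms\\
for the Semi-bounded Support Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

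\begin{document}
\maketitle

\begin{abstract}
We study stochastic multiarmed bandits whose rewards have a known upper bound
but no lower bound. For this model Honda and Takemura proved finite-time regret
bounds when the moment generating functions exist. Assuming only finite means,
we give an anytime policy that pulls a suboptimal arm at most
$(\log n-\frac32\log\log n)/\dmin+C$ times in expectation, with an explicit
constant $C$. If the horizon is known, $\frac32$ becomes $\frac52$. The best
previous coefficient was $1$, for bounded rewards. Our policies also satisfy the
uniform guarantee $\lo(\Delta^{-2}\log n)$ under a second moment bound, and we
prove that both coefficients are optimal among policies with this guarantee.
The optimal coefficients are determined in the same way for every moment order
in $(1,2]$. If no uniform guarantee is required, then any prescribed
$\so(\log n)$ can be subtracted from the leading term.
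\end{abstract}

\section{Introduction}\label{sec_intro}
In a stochastic multiarmed bandit problem a player chooses one of $K\ge2$ arms in
each round. Arm $i$ returns independent rewards from an unknown distribution $F_i$
with mean $\mu_i$. Write $\mu^*=\max_k\mu_k$ and $\Delta_i=\mu^*-\mu_i$, and let
$T_i(n)$ count the pulls of arm $i$ in $n$ rounds. The regret of a policy is
\[
\sum_{i:\Delta_i>0}\Delta_i\,\E[T_i(n)],
\]
so the task is to keep $\E[T_i(n)]$ small for every suboptimal arm, that is, every
arm with $\Delta_i>0$.

The basic limit is due to \citet{lai_robbins} and \citet{burnetas}. A policy whose
regret is subpolynomial on every instance of a model satisfies
\begin{equation}\label{bk}
\E[T_i(n)]\ge\frac{(1-\so(1))\log n}{\dmin(F_i,\mu^*)},
\end{equation}
where $\dmin(F,\mu)$ is the infimum of the Kullback--Leibler divergence
$D(F\Vert G)$ over the members $G$ of the model with mean larger than $\mu$.

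For rewards in $[0,1]$ this limit is attained by the DMED policy of \citet{ht10}.
\citet{ht12} extended DMED to rewards in $(-\infty,1]$, the semi-bounded support
model. They proved a finite-time bound whose leading constant can be made
arbitrarily close to that of \eqref{bk}, provided that the moment generating
functions are finite near the origin. Under the same assumption their later
policy IMED attains the constant exactly \citep{ht15}. The constant is also
attained by upper confidence bound (UCB) policies in many models
\citep{cappe,ajk,panda}, and \citet{ramdas} has characterized the models in which
it is attainable. The first-order theory is therefore well understood.

Less is known about the next term. For bounded rewards IMED has a negative
second-order term of order $\log\log n$ \citep[Theorem~5]{ht15}. \citet{switch}
proved the bound $(\log n-\log\log n)/\dmin+\lo(1)$ for KL-UCB-Switch on $[0,1]$
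with a known horizon, and a remainder $\lo((\log n)^{6/7})$ for its anytime version.
In the other direction, \citet{gms} considered \emph{uniformly super-fast
convergent} policies, which satisfy $\E[T_i(n)]\le C\Delta_i^{-2}\log n$ with one
constant $C$ for all instances. For these they proved
$\E[T_i(n)]\ge(\log n)/\dmin-\lo(\log\log n)$. These results identify the order of
the second term for bounded rewards, but not its coefficient.

\medskip\noindent{\bf Our Contribution.}
We give a policy with a finite-time bound of the form
\begin{equation}\label{shape}
\E[T_i(n)]\le\frac{\log n-c\log\log n}{\dmin(F_i,\mu^*)}+\lo(1)
\end{equation}
for all distributions on $(-\infty,1]$ with finite means. The regret is not finite
without this assumption. The constant term is explicit and depends on the instance
only through $F_i$ and $\mu^*$. A change of policy is necessary, as we show that
DMED and IMED can have polynomial regret in this generality.

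Our policy is uniformly super-fast convergent on every class with bounded second
moments, including the class of distributions on $[0,1]$, while achieving the
following values of $c$.
\begin{center}
\begin{tabular}{l|cc}
 & $\E_{F_i}\bigl[\frac{1-\mu^*}{1-X}\bigr]>1$
 & $\E_{F_i}\bigl[\frac{1-\mu^*}{1-X}\bigr]\le1$\\[3pt]\hline
anytime & $3/2$ & $2$\\
known horizon & $5/2$ & $3$
\end{tabular}
\end{center}
We prove that all four entries are optimal for such policies, by lower bounds that
match \eqref{shape} up to $\lo(1)$ for infinitely many $n$. In the right column they
hold at every instance. In the left column they hold at almost every instance, in a
sense specified in Theorem~\ref{thm_lower}, and an exceptional set is unavoidable.
In particular, not knowing the horizon costs $(\log\log n)/\dmin$ pulls.

For classes with bounded $p$-th moments, $1<p\le2$, the natural uniform guarantee is
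$C\Delta_i^{-q}\log n$ with $q=p/(p-1)$, and we show that each entry increases by
exactly $q-2$. Without a uniform guarantee there is no optimal second-order term.

\medskip\noindent{\bf Technical Approach.}
By the dual formula of \citet{ht10,ht12}, $\exp(t\dmin(\hat F_t,\mu))$ is a maximum
of products indexed by $\la\in[0,1]$, where $\hat F_t$ is the empirical distribution
of $t$ rewards. We average these products over a prior instead of maximizing them.
This is the method of mixtures of \citet{robbins}, and the average is the wealth of
a universal portfolio \citep{cover}. Such mixtures were used by \citet{ajk} to
analyze $\dmin$ and by \citet{orabona} to build confidence sequences.

We combine the mixture with a threshold below $\log n$. Reduced thresholds go back
to \citet{lai87} for exponential families; see \citet{lattimore} for their interplay
with uniform guarantees in the Gaussian case. Our point is that the prior can pay for
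the reduction. If the prior vanishes fast enough at $\la=0$, then the number of
rounds in which an optimal arm is seriously underestimated is bounded by a
first-moment computation. That computation involves nothing but the mean of the arm.

The lower bound uses the change of measure of \citet{gms} with two additions. For an
anytime policy we sum over about $\log n$ dyadic horizons, which share one budget of
mistakes. We also use a one-parameter family of instances with a common closest
alternative, and integrate over the family. The second step follows an idea of
\citet{rissanen} in universal coding. The term $\frac12\log\log n$ that it produces
has a counterpart in sequential testing \citep{pollak}.

\medskip\noindent{\bf Paper Outline.}
Sect.\,\ref{sec_prelim} fixes the notation and defines the policy, and
Sect.\,\ref{sec_main} states the results. Sect.\,\ref{sec_dmin} treats $\dmin$ under
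a finite mean, and Sect.\,\ref{sec_dev} gives deviation bounds for the mixture.
Sect.\,\ref{sec_concl} concludes. Appendix~\ref{app_tools} collects standard tools,
and Appendices~\ref{app_upper} and~\ref{app_lower} prove the upper and lower bounds.

\section{Preliminaries}\label{sec_prelim}
Let $\cala$ be the set of distributions $F$ on $(-\infty,1]$ whose mean $\E(F)$ is
finite. Let $\cala_a$ be the set of distributions on $[a,1]$, and for $p\in(1,2]$ and
$B>0$ put
\[
\calb_{p,B}=\{F\in\cala:\E_F[(1-X)^p]\le B\}.
\]
Note that $\cala_a\subset\calb_{2,(1-a)^2}$. We write $\delta_x$ for the point mass at
$x$, and $\wedge$, $\vee$ for minimum and maximum. The $t$-th pull of arm $k$ returns
$X_{k,t}\sim F_k$. These variables are independent and are defined for all $t\ge1$,
whether or not they are observed.

For $\mu<1$ and $\la\in[0,1]$ define
\[
\dmin(F,\mu)=\inf_{G\in\cala:\,\E(G)>\mu}D(F\Vert G),\qquad
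z_\la(x,\mu)=1-\la+\la\,\frac{1-x}{1-\mu}.
\]
If $F\in\cala$ and $\E(F)<\mu<1$, then by Lemma~\ref{lem_proj} below
\begin{equation}\label{dual}
\dmin(F,\mu)=\max_{0\le\la\le1}\E_F[\log z_\la(X,\mu)]\in(0,\infty).
\end{equation}
The maximizer $\la^*=\la^*(F,\mu)\in(0,1]$ is unique, and it equals $1$ if and only if
$\E_F[(1-\mu)/(1-X)]\le1$. The same lemma shows that
\[
\eta(F,\mu)=1-\E_F\bigl[z_{\la^*}(X,\mu)^{-1/2}\bigr]
\]
lies in $(0,1)$. For a suboptimal arm $i$ we write $D_i$, $\la_i$ and $\eta_i$ for the
values of $\dmin$, $\la^*$ and $\eta$ at $(F_i,\mu^*)$.

An \emph{anytime} policy does not depend on $n$. A \emph{known-horizon} policy is a
family of policies indexed by $n$, and then $\E[T_i(n)]$ refers to the member with
index $n$. The following two bounds are our benchmarks. Neither is used in the proofs.

\begin{proposition}[{\citealp[Theorem 4]{ht12}}]\label{prop_ht}
Suppose that $\mu^*<1$ and that every $F_k\in\cala$ has a finite moment generating
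function near the origin. For $r,\ep\in(0,1)$, DMED with parameter $r$ satisfies
\[
\E[T_i(n)]\le\frac{\log n}{(1-\ep)(1-r)D_i}+\lo(1)
\]
for every suboptimal arm $i$.
\end{proposition}

\begin{proposition}[{\citealp[Theorem 2]{switch}}]\label{prop_switch}
Suppose that every $F_k\in\cala_0$ and $0<\mu^*<1$. The known-horizon KL-UCB-Switch
policy satisfies $\E[T_i(n)]\le(\log n-\log\log n)/D_i+\lo(1)$ for every suboptimal
arm $i$.
\end{proposition}

We call a policy \emph{$q$-uniform} on $\calm\subset\cala$ if there is a constant $C$
such that
\begin{equation}\label{uniform}
\E[T_k(n)]\le C\,\Delta_k^{-q}\log n
\end{equation}
for all $(F_1,\dots,F_K)\in\calm^K$, all suboptimal $k$ and all $n\ge2$. The case $q=2$
is the uniform super-fast convergence of \citet{gms}.

Our policy is Algorithm~\ref{alg}. Its parameters are a probability measure $\pi$ on
$(0,1]$ and a nondecreasing concave function $g$ on $[0,\infty)$ with
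$0\le g(x)\le x/2$. It uses the statistics
\[
M_{k,t}(\la,\mu)=\prod_{s=1}^t z_\la(X_{k,s},\mu),\qquad
W_{k,t}(\mu)=\int M_{k,t}(\la,\mu)\,\pi(\rd\la).
\]

\begin{algorithm}[t]
\caption{Mixture-UCB Policy}\label{alg}
\textbf{Parameters:} $\pi$ and $g$. Set $\ell_m=\log m$ (anytime version) or
$\ell_m=\log n$ (known horizon $n$).

\textbf{Initialization:} Use rounds $1,\dots,K$ to draw one reward from every arm.

\textbf{Loop:} In round $m=K+1,K+2,\dots$
\begin{enumerate}
\item For each arm $k$, with $t=T_k(m-1)$, compute
\[
U_k(m)=\sup\{\mu<1:\ \log W_{k,t}(\mu)\le\ell_m-g(t\wedge\ell_m)\}.
\]
\item Pull the arm with the largest $U_k(m)$, breaking ties by the smallest label.
\end{enumerate}
\end{algorithm}

The function $W_{k,t}(\mu)$ is continuous and nondecreasing in $\mu$, and its limit at
$-\infty$ is at most $1$. The threshold $\ell_m-g(t\wedge\ell_m)$ lies in
$[\ell_m/2,\ell_m]$. Hence, for $\mu<1$ and $t=T_k(m-1)$,
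\begin{equation}\label{index}
U_k(m)\ge\mu\iff\log W_{k,t}(\mu)\le\ell_m-g(t\wedge\ell_m).
\end{equation}
The threshold is nondecreasing in $\ell_m$, because $g$ is $\frac12$-Lipschitz.

The parameters enter the analysis in two ways. The first is the function
\[
H(\eta)=\sum_{t=1}^\infty\e^{g(t)}\int\e^{-\eta\la t}\,\pi(\rd\la).
\]
The second is the mass of $\pi$ near a point. We say that $\pi$ has
\emph{type $(\kappa,\gamma)$ at $\la$} in either of the following cases, both of which
force $\kappa\ge1$.
\begin{itemize}
\item $\gamma=0$ and $\pi(\{\la\})\ge1/\kappa$.
\item $\gamma=\frac12$, $a=\la\wedge(1-\la)>0$, and $\pi$ is at least $2/(\kappa a)$
times Lebesgue measure on $[\la-a/2,\la+a/2]$.
\end{itemize}
For $\beta>0$, our standard parameters are
\[
g_\beta(x)=\beta\log\Bigl(1+\frac{x}{2\beta}\Bigr),\qquad
\pi_\beta(\rd\la)=\frac12\,\delta_1(\rd\la)+\frac{\beta+2}{2}\,\la^{\beta+1}\rd\la .
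\]
The prior $\pi_\beta$ has type $(2,0)$ at $1$, and type
$(2a^{-1}(2/\la)^{\beta+1},\frac12)$ at each $\la\in(0,1)$. For $t\ge1$ we have
$\e^{g_\beta(t)}\le\sqrt{\e}\,t^\beta$. Using $x^s\e^{-x}\le\Gamma(s+1)$ for the atom, we
also have $\int\e^{-\eta\la t}\pi_\beta(\rd\la)\le\Gamma(\beta+3)(\eta t)^{-\beta-2}$.
So the standard parameters satisfy
\begin{equation}\label{hbound}
H(\eta)\le3\,\Gamma(\beta+3)\,\eta^{-\beta-2}.
\end{equation}

\section{Main Results}\label{sec_main}
Theorem~\ref{thm_main} is the finite-time bound. Theorem~\ref{thm_uniform} shows how
large $\beta$ may be if the policy is to be $q$-uniform, and Theorem~\ref{thm_lower}
shows that no $q$-uniform policy does better.

\begin{theorem}\label{thm_main}
Let $F_1,\dots,F_K\in\cala$ with $\mu^*<1$, and let arm $i$ be suboptimal. Suppose that
$\pi$ has type $(\kappa,\gamma)$ at $\la_i$. Then both versions of Mixture-UCB satisfy,
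for all $n\ge3$,
\[
\E[T_i(n)]\le\frac1{D_i}\left\{\log n-g\Bigl(\frac{\log n}{1\vee4D_i}\Bigr)
+\gamma\log\log n\right\}+C_i,
\]
where
\[
C_i=\frac{\log(\kappa/\eta_i^{\gamma})}{D_i}+\frac{2\Delta_i}{(1-\mu^*)D_i^2}
+\frac{10\sqrt\kappa}{\eta_i^2}+H(\eta_i).
\]
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} For every instance as in Theorem~\ref{thm_main} and every suboptimal arm $i$,
both versions with parameters $(g_\beta,\pi_\beta)$ satisfy
\[
\E[T_i(n)]\le\frac{\log n-(\beta-\gamma_i)\log\log n}{D_i}+\lo(1),\qquad
\gamma_i=\begin{cases}1/2&\la_i<1,\\0&\la_i=1.\end{cases}
\]
{\rm(ii)} For every $f(n)=\so(\log n)$ there are parameters $(g,\pi)$ with the following
property. For every such instance and every suboptimal arm $i$, the anytime version
satisfies $\E[T_i(n)]\le(\log n)/D_i-f(n)$ for all sufficiently large $n$.
\end{corollary}

Part (i) with $\beta=2$ improves Propositions~\ref{prop_ht} and~\ref{prop_switch} under
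weaker assumptions. Part (ii) says that the $\so(1)$ in \eqref{bk} admits no universal
rate. A second-order lower bound therefore needs a condition such as \eqref{uniform}.

\begin{theorem}\label{thm_uniform}
Let $p\in(1,2]$ and $q=p/(p-1)$. Take $g=g_\beta$ and any prior $\pi\ge\pi_\beta/2$, with
$\beta\le q$ for the anytime version and $\beta\le q+1$ for the known-horizon version.
Then Mixture-UCB is $q$-uniform on $\calb_{p,B}$ for every $B>0$, with a constant that
depends only on $p$, $B$ and $\beta$.
\end{theorem}

The policy does not use $B$. The exponent $q$ cannot be lowered, as the two-point
example of \citet{bubeck} shows. For $B=1$, let $1-X$ equal $L$ with probability
$L^{-p}$ for one arm and $L^{-p}/2$ for another, and $0$ otherwise. Then
$D_i=\lo(\Delta_i^q)$ as $L\to\infty$, and \eqref{bk} applies.

For the lower bound we need a parametrization of suboptimal arms. If $G\in\cala$ has
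mean $\mu<1$ and finite positive variance, define
\[
\rd G^\la(x)=z_\la(x,\mu)\,\rd G(x),\qquad0\le\la\le1.
\]
By Lemma~\ref{lem_proj}, every $F\in\cala$ with $\E(F)<\mu$ equals $G^\la$ for such a $G$
and $\la=\la^*(F,\mu)$. If $F$ belongs to $\cala_a$ or $\calb_{p,B}$, then so does $G$.
Thus the families in the next theorem cover all instances of these models with
$\mu^*<1$.

\begin{theorem}\label{thm_lower}
Let $\calm\subset\cala$ be convex with $\delta_1\in\calm$, and let $q\ge2$. Consider any
policy, possibly randomized, that is $q$-uniform on $\calm$. Put $\beta=q$ if it is
anytime and $\beta=q+1$ if it is a known-horizon policy. Fix an arm $i$, distributions
$F_k\in\calm$ $(k\ne i)$ with largest mean $\mu^*<1$, and $G\in\calm$ with mean $\mu^*$
and finite positive variance. Let $\E_\la$ denote expectation when $F_i=G^\la$. Then
\[
\limsup_{n\to\infty}\left\{\E_\la[T_i(n)]
-\frac{\log n-(\beta-\gamma)\log\log n}{\dmin(G^\la,\mu^*)}\right\}>-\infty
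\]
holds
{\rm(i)} with $\gamma=0$ for every $\la\in(0,1]$, and
{\rm(ii)} with $\gamma=\frac12$ for Lebesgue-almost every $\la\in(0,1)$.
\end{theorem}

Take $\calm=\calb_{p,B}$ with $q=p/(p-1)$, or $\calm=\cala_a$ with $q=2$. By
Corollary~\ref{cor}\,(i) and Theorem~\ref{thm_uniform}, a single $q$-uniform policy
matches part (i) at $\la=1$ and part (ii) at every $\la<1$, up to $\lo(1)$ and for all
$G$ at once. The case $q=2$ is the table in Sect.\,\ref{sec_intro}.

\begin{remark}
The exceptional set in (ii) cannot be removed. For any $\la\in(0,1)$, the prior
$(\pi_\beta+\delta_\la)/2$ is allowed in Theorem~\ref{thm_uniform}, has finite $H$, and
has type $(2,0)$ at $\la$. By Theorem~\ref{thm_main} it attains the bound in (i) at this
$\la$. So (i) is sharp at each single instance, while (ii) says that a policy can attain
it only on a null set of values of $\la$.
\end{remark}

\begin{remark}
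The case $\mu^*=1$ is simple if $\pi((0,1))>0$. An optimal arm always has index $1$, and
the index of arm $i$ is below $1$ once it has returned a reward below $1$. Hence
$\E[T_i(n)]\le1/F_i((-\infty,1))$ for all $n$.
\end{remark}

Finally, the tail assumption in the earlier results cannot simply be dropped.

\begin{proposition}\label{prop_fail}
For every $\alpha\in(1,2)$ there is a two-armed instance in $\cala^2$, with finite moments
of all orders below $\alpha$, on which the regrets of DMED (for any $r$) and IMED are
$\Omega(n^{2-\alpha})$.
\end{proposition}

\section{Properties of $\dmin$ under a Finite Mean}\label{sec_dmin}
Formula \eqref{dual} and the form of the closest alternative are due to
\citet{ht10,ht12}. We include a proof, because we assume only a finite mean and because
the lower bound needs the family $G^\la$. In this section $\mu<1$ is fixed and
$z_\la=z_\la(X,\mu)$.

\begin{lemma}\label{lem_proj}
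{\rm(i)} Let $G\in\cala$ have mean $\mu$ and finite positive variance, and let $F=G^\la$
with $\la\in(0,1]$. Then $F\in\cala$, $\E(F)<\mu$, and \eqref{dual} holds with unique
maximizer $\la$ and value $D(F\Vert G)$. Moreover $\E_F[z_\la^{-1}]\le1$ and
$0<\E_F[z_\la^{-1/2}]<1$.

{\rm(ii)} Every $F\in\cala$ with $\E(F)<\mu$ has this form, and $\la=1$ if and only if
$\E_F[z_1^{-1}]\le1$. If $F$ belongs to $\cala_a$ or $\calb_{p,B}$, then so does $G$.
\end{lemma}

\begin{proof}
(i) Since $\E_G[z_\la]=1$, $F$ is a probability measure. Its mean is
$\mu-\la\mathrm{Var}(G)/(1-\mu)$, so the distributions $G^{\la'}$, $0\le\la'\le1$, are
distinct. Thus $\E_F[\log z_\la]=D(F\Vert G)$ is positive, and it is finite because
$\E_F[z_\la]<\infty$. For $\la'\ne\la$ we have
$\E_F[\log z_\la]-\E_F[\log z_{\la'}]=D(G^\la\Vert G^{\la'})>0$.

If $\E(G')>\mu$, then $\E_{G'}[z_\la]\le1$, and Jensen's inequality gives
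\[
D(F\Vert G')\ge\E_F[\log z_\la]-\log\E_{G'}[z_\la]\ge D(F\Vert G).
\]
Conversely, for $\ep\in(0,1)$ the distribution $G_\ep=(1-\ep)G+\ep\delta_1$ has mean
$\mu+\ep(1-\mu)$, and
\begin{equation}\label{geps}
\frac{\rd G^\la}{\rd G_\ep}\le\frac{z_\la}{1-\ep},\qquad
D(G^\la\Vert G_\ep)\le D(G^\la\Vert G)-\log(1-\ep).
\end{equation}
Letting $\ep\downarrow0$ proves \eqref{dual}. Next, $\E_F[z_\la^{-1}]=G(z_\la>0)\le1$. By
the Cauchy--Schwarz inequality $\E_F[z_\la^{-1/2}]\le1$. Equality would force $z_\la=1$
almost surely under $F$, which contradicts $D(F\Vert G)>0$.

(ii) Let $\psi(\la)=\E_F[z_\la^{-1}]$. By dominated convergence, $\psi$ is continuous on
$[0,1)$ and
\[
\frac{1-\psi(\la)}{\la}=\E_F\Bigl[\frac{z_1-1}{z_\la}\Bigr]\to\E_F[z_1]-1>0
\qquad(\la\downarrow0).
\]
If $\psi(1)\le1$, take $\la=1$. Otherwise Fatou's lemma gives
$\liminf_{\la\uparrow1}\psi(\la)>1$, and we take $\la\in(0,1)$ with $\psi(\la)=1$. Define
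a probability measure by
\[
\rd G=z_\la^{-1}\rd F+(1-\psi(\la))\,\rd\delta_1 .
\]
In both cases $z_\la\rd G=\rd F$, since $z_1(1,\mu)=0$. Integrating $1$ against this
identity gives $\E(G)=\mu$, and integrating $1-x$ shows that $G$ has finite variance. The
variance is positive because $F\ne\delta_\mu$. This proves the representation, and the
criterion for $\la=1$ follows from the uniqueness in (i).

The claim on $\cala_a$ is clear. Finally, $(1-x)^p$ decreases and $z_\la(x,\mu)^{-1}$
increases in $x$, so Chebyshev's association inequality gives
$\E_G[(1-X)^p]\le\psi(\la)\,\E_F[(1-X)^p]\le\E_F[(1-X)^p]$.
\end{proof}

\section{Deviation Probabilities for the Mixture}\label{sec_dev}
In this section the rewards come from one distribution $F\in\cala$, and we drop the arm
from the notation. We begin with upper deviations, which will be applied to an optimal
arm.

\begin{theorem}\label{dev_upper}
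Let $x>0$.

{\rm(i)} If $\mu=\E(F)<1$, then $P[\sup_tW_t(\mu)\ge x]\le1/x$.

{\rm(ii)} If $\E(F)<1$, $\eta\in(0,1)$ and $1-\mu=(1-\E(F))/(1-\eta)$, then
$\E\bigl[\sum_{t\ge1}\e^{g(t)}W_t(\mu)\bigr]\le H(\eta)$.

{\rm(iii)} If $F\in\calb_{p,1}$, $\Delta\in(0,1]$ and $\mu=\E(F)-\Delta/2\ge0$, then
$P[\sup_tW_t(\mu)\ge x]\le x^{-1-(p-1)\Delta/4}$.
\end{theorem}

\begin{proof}
In (i), $W_t(\mu)$ is a nonnegative martingale with $W_0=1$, so
Prop.\,\ref{tools}\,(i) applies. In (ii), $\E_F[z_\la(X,\mu)]=1-\eta\la$, so
$\E[M_t(\la,\mu)]\le\e^{-\eta\la t}$.

For (iii) put $Y=1-X$, $u=1-\mu\in[\Delta/2,1]$, $s=\Delta/4$ and $r=(1-s)+ps$. H\"older's
inequality gives $\E[Y^r]\le\E[Y]^{1-s}\E[Y^p]^s\le(u-\Delta/2)^{1-s}$. Since
$\log(1/u)\le1/(\e u)$,
\[
\E[(Y/u)^r]\le u^{-ps}\Bigl(1-\frac{\Delta}{2u}\Bigr)^{1-s}
\le\exp\Bigl(\frac{\Delta}{2\e u}-\frac{3\Delta}{8u}\Bigr)\le1.
\]
By convexity, $\E[z_\la(X,\mu)^r]\le1-\la+\la\E[(Y/u)^r]\le1$ for all $\la$. Therefore
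$\int M_t(\la,\mu)^r\pi(\rd\la)$ is a nonnegative supermartingale starting at $1$. It is at
least $W_t(\mu)^r$ by Jensen's inequality, and Prop.\,\ref{tools}\,(i) gives the bound
$x^{-r}$.
\end{proof}

For lower deviations we compare the mixture with one of its components. The next lemma
is a local form of the regret bound for universal portfolios.

\begin{lemma}\label{lem_mix}
If $\pi$ has type $(\kappa,\gamma)$ at $\la$, then
$W_t(\mu)\ge M_t(\la,\mu)/(\kappa t^\gamma)$ for all $t\ge1$ and $\mu<1$.
\end{lemma}

\begin{proof}
The case $\gamma=0$ is immediate. Let $\gamma=\frac12$ and $a=\la\wedge(1-\la)$. At every
reward, $z_{\la\pm u}=z_\la\pm u(z_1-1)$ and $|z_1-1|\le1+z_1\le z_\la/a$. Hence, for
$0\le u\le a/(2\sqrt t)$,
\[
M_t(\la+u,\mu)M_t(\la-u,\mu)\ge\Bigl(1-\frac1{4t}\Bigr)^tM_t(\la,\mu)^2
\ge\frac34M_t(\la,\mu)^2 .
\]
The arithmetic--geometric mean inequality yields
$M_t(\la+u,\mu)+M_t(\la-u,\mu)\ge M_t(\la,\mu)$. Integrate over this range of $u$ and
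multiply by $2/(\kappa a)$.
\end{proof}

\begin{theorem}\label{dev_lower}
Let $\E(F)<\mu<1$, $D=\dmin(F,\mu)$, $\eta=\eta(F,\mu)$ and $v=(\mu-\E(F))/(1-\mu)$.
Suppose that $\pi$ has type $(\kappa,\gamma)$ at $\la^*=\la^*(F,\mu)$.

{\rm(i)} For every $\ell\ge1$,
\[
\sum_{t=1}^\infty P\bigl[\log W_t(\mu)\le\ell-g(t\wedge\ell)\bigr]
\le\frac{x}{D}+\frac{2v}{D^2}+\frac{5\sqrt\kappa}{\eta^2},
\]
where $x=\ell-g(\ell/(1\vee4D))+\gamma\log(\ell/\eta)+\log\kappa$.

{\rm(ii)} If $1-\mu^\circ=(1-\mu)/(1-\eta)$, then
$\sum_{t\ge1}\E[W_t(\mu^\circ)^{-1/2}]\le4\sqrt\kappa/\eta^2$.
\end{theorem}

\begin{proof}
Put $Z=z_{\la^*}(X,\mu)$, $\rho=1-\eta$ and $S_t=\log M_t(\la^*,\mu)$. Then $S_t$ is a random
walk with drift $D$, and $\E[\e^{-S_t/2}]=\rho^t$. From $(\log z)^2\le z+z^{-1}-2$ and
$\E[Z^{-1}]\le1$ we get $\E[(\log Z)^2]\le\E[Z]-1\le v$. We will also use
\begin{equation}\label{geom}
\sum_{t=1}^\infty t\rho^{t/2}\le(1-\sqrt\rho)^{-2}\le4/\eta^2 .
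\end{equation}

(i) Note that $x\ge\ell/2$. Let $\tau$ be the first time at which $S_t>x$. By
Prop.\,\ref{tools}\,(ii), $\E[\tau]\le x/D+v/D^2$. By the strong Markov property, the
expected number of later visits to $(-\infty,x]$ is at most
$\sum_{t\ge1}P[S_t<0]\le\sum_{t\ge1}\rho^t\le1/\eta$. Thus
\begin{equation}\label{renewal}
\sum_{t=1}^\infty P[S_t\le x]\le\frac xD+\frac v{D^2}+\frac1\eta .
\end{equation}
By Lemma~\ref{lem_mix}, the $t$-th event in the statement implies $S_t\le b_t$, where
$b_t=\ell-g(t\wedge\ell)+\log(\kappa t^\gamma)$. Put $t_0=\ell/(4D)$ and $t_1=\ell/\eta$.
Every $t$ falls in at least one of three ranges.
\begin{itemize}
\item If $t_0\le t\le t_1$, then $b_t\le x$, so $P[S_t\le b_t]\le P[S_t\le x]$.
\item If $t<t_0$, then $x-tD\ge\ell/4$, and Chebyshev's inequality gives
\[
P[S_t\le b_t]\le P[S_t\le x]+P[S_t>x]\le P[S_t\le x]+16t_0v/\ell^2 .
\]
The last terms sum to at most $16t_0^2v/\ell^2=v/D^2$.
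\item If $t>t_1$, then $\rho^{t/2}\le\e^{-\ell/2}$, and Markov's inequality gives
$P[S_t\le b_t]\le\e^{b_t/2}\rho^t\le\sqrt\kappa\,t\rho^{t/2}$.
\end{itemize}
Sum over $t$ and use \eqref{geom}, \eqref{renewal} and $1/\eta\le\sqrt\kappa/\eta^2$.

(ii) We have $z_\la(\cdot,\mu^\circ)\ge\rho\,z_\la(\cdot,\mu)$, so Lemma~\ref{lem_mix} gives
$W_t(\mu^\circ)\ge\rho^t\e^{S_t}/(\kappa t^\gamma)$. Hence
$\E[W_t(\mu^\circ)^{-1/2}]\le\sqrt\kappa\,t\rho^{t/2}$, and \eqref{geom} applies.
\end{proof}

We also need a cruder estimate that is uniform in $F$.

\begin{lemma}\label{lem_crude}
Let $F\in\calb_{p,1}$, $q=p/(p-1)$, $0<\Delta\le1-\E(F)$ and $\mu=\E(F)+\Delta/2$. If
$\pi\ge\pi_\beta/2$, then for all $n\ge2$
\[
\sum_{t=1}^nP[W_t(\mu)\le n]\le C\Delta^{-q}\log n,
\]
where $C$ depends only on $p$ and $\beta$.
\end{lemma}

\begin{proof}
We may assume $\Delta^q\ge1/n$, since the sum is at most $n$. Note that $\Delta\le1$ and
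$\Delta/2\le1-\mu\le1$. Put $\nu=(\Delta/16)^{q-1}$, $\theta=(\Delta/16)^q$ and
$\la=\nu(1-\mu)\in[8\theta,1/16]$. Then $z_\la(X,\mu)=1+R$ with $R=\nu(\mu-X)\ge-1/16$, and
\[
\frac1{1+R}=1-R+\frac{R^2}{1+R}\le1-R+2|R|^p .
\]
We have $\E[|\mu-X|^p]\le\E[(1-X)^p]+(1-\mu)^p\le2$ and $\nu^{p-1}=\Delta/16$. Therefore
\[
\E[z_\la(X,\mu)^{-1}]\le1-\nu\Delta/2+4\nu^p=1-4\theta .
\]
The prior has type $(2(2/\la)^{\beta+2},\frac12)$ at $\la$, and $\la\ge8\cdot16^{-q}/n$. By
Lemma~\ref{lem_mix} there is $C'=C'(p,\beta)\ge1$ such that
$M_t(\la,\mu)\le C'n^{\beta+3}W_t(\mu)$ for $t\le n$. Markov's inequality for $1/M_t$ now
gives
\[
P[W_t(\mu)\le n]\le1\wedge\bigl(C'n^{\beta+4}\e^{-4\theta t}\bigr).
\]
The sum of the right side over $t\ge1$ is at most $(1+\log(C'n^{\beta+4}))/(4\theta)$.
\end{proof}

\section{Concluding Remarks}\label{sec_concl}
A known upper bound and finite means are enough for a finite-time regret bound with the
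optimal leading constant and a negative second-order term. How negative this term can be
is decided by the uniform guarantee required of the policy. Under the guarantee
$C\Delta^{-q}\log n$, the best coefficient of $-(\log\log n)/\dmin$ is $q-\gamma_i$ for
anytime policies and $q+1-\gamma_i$ for a known horizon, in the sense of
Theorem~\ref{thm_lower}. We have not optimized the constant term. On $[0,1]$,
Theorem~\ref{thm_uniform} gives worst-case regret $\lo(\sqrt{Kn\log n})$, and we do not
claim the minimax rate $\sqrt{Kn}$ for this policy.

\appendix
\section{Martingales, Random Walks and Change of Measure}\label{app_tools}
We use three standard results. The first is Ville's inequality. The second is Theorem~1
of \citet{lorden} combined with Wald's identity. The third is the chain rule for the
divergence; see \citet[Sect.\,2]{gms}.

\begin{proposition}\label{tools}
{\rm(i)} A nonnegative supermartingale $(V_t)$ with $V_0=1$ satisfies
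$P[\sup_tV_t\ge x]\le1/x$ for all $x>0$.

{\rm(ii)} Let $S_t$ be a random walk from $0$ whose i.i.d.\ steps have mean $D>0$ and
second moment at most $v$. For $x\ge0$, the time $\tau=\inf\{t:S_t>x\}$ satisfies
$\E[\tau]\le x/D+v/D^2$.

{\rm(iii)} Let $P$ and $Q$ be the laws of the history of $n$ rounds of one policy on two
instances that differ only in arm $i$, whose distributions are $F$ and $G$ respectively.
Then $D(P\Vert Q)=\E_P[T_i(n)]\,D(F\Vert G)$.
\end{proposition}

The following is the Donsker--Varadhan inequality restricted to an event.

\begin{lemma}\label{lem_dv}
Let $D(P\Vert Q)<\infty$, let $A$ be an event with $P[A]>0$, and let $\phi\ge0$ be a bounded
measurable function on $A$. Then
\[
-\log\E_Q[\e^{-\phi}\id_A]\le\frac{D(P\Vert Q)+1+\E_P[\phi\id_A]}{P[A]}.
\]
\end{lemma}

\begin{proof}
Let $L=\rd P/\rd Q$. Jensen's inequality under $P[\,\cdot\mid A]$ gives
$\E_P[-\phi-\log L\mid A]\le\log(\E_Q[\e^{-\phi}\id_A]/P[A])$. Since $y\log y\ge-1/\e$, this
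implies
\[
\E_P[\id_A\log L]\ge-\E_P[\phi\id_A]-P[A]\log\E_Q[\e^{-\phi}\id_A]-1/\e .
\]
Also $\E_P[\id_{A^c}\log L]=\E_Q[\id_{A^c}L\log L]\ge-1/\e$. Add the two inequalities.
\end{proof}

\section{Proofs of the Upper Bounds}\label{app_upper}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix an optimal arm $j$, put $\ell=\log n$, and define $\mu^\circ<\mu^*$ by
$1-\mu^\circ=(1-\mu^*)/(1-\eta_i)$. Consider the events
\[
A_m=\{U_i(m)\ge\mu^*\},\qquad B_m=\{\mu^\circ\le U_i(m)<\mu^*\},\qquad
C_m=\{U_i(m)<\mu^\circ\}.
\]
Let $N_A$, $N_B$ and $N_C$ count the rounds $m\in(K,n]$ in which arm $i$ is pulled and the
respective event occurs. Then $T_i(n)\le1+N_A+N_B+N_C$. In each counted round
$U_j(m)\le U_i(m)$, and different counted rounds have different values of $t=T_i(m-1)$. In
both versions of the policy $\log m\le\ell_m\le\ell$.

\emph{The event $A_m$.} By \eqref{index} and the monotonicity of the threshold,
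$\log W_{i,t}(\mu^*)\le\ell-g(t\wedge\ell)$. Theorem~\ref{dev_lower}\,(i) gives
\[
\E[N_A]\le\frac{\ell-g(\ell/(1\vee4D_i))+\gamma\log\ell+\log(\kappa/\eta_i^\gamma)}{D_i}
+\frac{2\Delta_i}{(1-\mu^*)D_i^2}+\frac{5\sqrt\kappa}{\eta_i^2}.
\]

\emph{The event $B_m$.} Let $V=\sup_sW_{j,s}(\mu^*)$. Since $U_j(m)<\mu^*$, we have
$\log V>\ell_m/2$. Since $U_i(m)\ge\mu^\circ$, we have $\log W_{i,t}(\mu^\circ)\le\ell_m$.
Hence $V\ge W_{i,t}(\mu^\circ)^{1/2}$, a condition that does not involve $m$. The variable
$V$ is independent of the rewards of arm $i$. By Theorems~\ref{dev_upper}\,(i)
and~\ref{dev_lower}\,(ii),
\[
\E[N_B]\le\sum_{t=1}^\infty P\bigl[V\ge W_{i,t}(\mu^\circ)^{1/2}\bigr]
\le\sum_{t=1}^\infty\E\bigl[W_{i,t}(\mu^\circ)^{-1/2}\bigr]\le\frac{4\sqrt\kappa}{\eta_i^2}.
\]

\emph{The event $C_m$.} Here $U_j(m)<\mu^\circ$, so $W_{j,s}(\mu^\circ)>m\e^{-g(s)}$ for
$s=T_j(m-1)$. Thus every such round $m$ is smaller than
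$\sum_{s\ge1}\e^{g(s)}W_{j,s}(\mu^\circ)$, and this sum bounds $N_C$.
Theorem~\ref{dev_upper}\,(ii) gives $\E[N_C]\le H(\eta_i)$.

Adding the three bounds and using $1\le\sqrt\kappa/\eta_i^2$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from Theorem~\ref{thm_main}, \eqref{hbound} and
$g_\beta(x)\ge\beta\log x-\beta\log(2\beta)$.

For (ii), put $f_1(n)=\{(|f(n)|+\log\log n)\log n\}^{1/2}$ for $n\ge3$. Then
$f_1(n)=\so(\log n)$ and $|f(n)|+\log\log n=\so(f_1(n))$. Define
\[
c_\ep=0\vee\sup_{n\ge3}\{f_1(n)-\ep\log n\}<\infty,\qquad
g(x)=\frac x2\wedge\inf_{\ep>0}(\ep x+c_\ep).
\]
This function is nonnegative, nondecreasing and concave. It satisfies $g(x)=\so(x)$, and
$g(\log n)\ge f_1(n)$ for large $n$.

The function $h(u)=\sum_{t\ge1}\e^{g(t)-ut}$ is finite, positive and decreasing for $u>0$.
Let $\pi$ have density proportional to $1/h(\la^2)$ on $(0,1]$, mixed in equal parts with
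$\delta_1$. This prior has some type at every $\la\in(0,1]$. For $\eta\in(0,1)$, $H(\eta)$ is
a linear combination of $h(\eta)$ and $\int_0^1h(\eta\la)/h(\la^2)\,\rd\la$. The integrand is
at most $1$ for $\la\le\eta$ and at most $h(\eta^2)/h(1)$ otherwise, so $H(\eta)<\infty$.

By concavity, $g(\log n/(1\vee4D_i))\ge f_1(n)/(1\vee4D_i)$ for large $n$. This is of larger
order than $|f(n)|+\log\log n$, and Theorem~\ref{thm_main} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_uniform}]
Apply the increasing map $x\mapsto1-(1-x)B^{-1/p}$ to the rewards and to $\mu$. This changes
neither $z_\la$ nor the choices of the policy, and it multiplies all gaps by $B^{-1/p}$. So
we may assume $B=1$, and then all means lie in $[0,1]$. Below, $C$ denotes constants that
depend only on $p$ and $\beta$.

Let $j$ be optimal and $i$ suboptimal, and put $\Delta=\Delta_i$ and $\mu=\mu^*-\Delta/2$. If
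arm $i$ is pulled in round $m>K$, then $U_i(m)\ge\mu$ or $U_j(m)<\mu$. By \eqref{index},
\[
\E[T_i(n)]\le1+\sum_{t=1}^nP[W_{i,t}(\mu)\le n]+\sum_{m=K+1}^nP[U_j(m)<\mu].
\]
Lemma~\ref{lem_crude} bounds the first sum. For the second, use
Theorem~\ref{dev_upper}\,(iii) with $x=\e^{\ell_m-g(\ell_m)}\ge\e^{\ell_m/2}$. As $\ell_m\ge1$,
\[
P[U_j(m)<\mu]\le\e^{-\ell_m+g(\ell_m)}\,\e^{-(p-1)\Delta\ell_m/8}
\le C\e^{-\ell_m}\ell_m^{\beta}\,(\Delta\ell_m)^{-q}.
\]
For the anytime version with $\beta\le q$ this is at most $C\Delta^{-q}/m$. For the
known-horizon version with $\beta\le q+1$ it is at most $C\Delta^{-q}(\log n)/n$. In both
cases the sum over $m$ is at most $C\Delta^{-q}\log n$.
\end{proof}

\section{Proofs of the Lower Bounds}\label{app_lower}
We work in the setting of Theorem~\ref{thm_lower}. Let $P_\la$ denote probability when
$F_i=G^\la$, and $Q_\ep$ probability when $F_i=G_\ep=(1-\ep)G+\ep\delta_1\in\calm$. The first
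lemma is the only place where the two kinds of policy are treated differently.

\begin{lemma}\label{lem_budget}
There are a constant $C$, an infinite set $\caln$ of integers, and numbers
$\ep_n\in(0,1)$ with $\ep_n\le2/\log n$, such that
\[
Q_{\ep_n}[T_i(n)\le n/2]\le C(\log n)^\beta/n\qquad(n\in\caln).
\]
\end{lemma}

\begin{proof}
Under $Q_\ep$ every arm other than $i$ has gap at least $\ep(1-\mu^*)$. By \eqref{uniform}
there is a constant $C_1$ such that, for all $\ep\in(0,1)$ and $n\ge2$,
\begin{equation}\label{budget}
\E_{Q_\ep}[n-T_i(n)]\le C_1\ep^{-q}\log n .
\end{equation}
For a known-horizon policy, take $\ep_n=1/\log n$ for all $n\ge3$ and apply Markov's
inequality.

For an anytime policy, let $J\ge2$ be an integer. On every sample path,
\[
\sum_{s=J}^{2J-1}2^s\,\id[T_i(2^s)\le2^{s-1}]\le4\bigl(4^J-T_i(4^J)\bigr).
\]
Indeed, if $s$ is the largest index with a nonzero term, then the left side is at most
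$2^{s+1}$, and the other arms have been pulled at least $2^{s-1}$ times. By \eqref{budget},
the expectation of the left side under $Q_{1/J}$ is at most $6C_1J^{q+1}$. The sum has $J$
terms, so some $n=2^s$ with $J\le s<2J$ satisfies
$n\,Q_{1/J}[T_i(n)\le n/2]\le6C_1J^q$. For this $n$ we have
$(\log n)/2\le J\le2\log n$. Put $\ep_n=1/J$. Letting $J$ run through the powers of $2$
gives infinitely many distinct $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Write $D_\la=\dmin(G^\la,\mu^*)=D(G^\la\Vert G)$ and $I_n(\la)=D_\la\E_\la[T_i(n)]$. The
function $D_\la$ is convex, nonnegative and zero at $\la=0$, hence nondecreasing. The
expectation $\E_\la[T_i(n)]$ is a polynomial in $\la$, so $I_n$ is measurable.

Fix $\la_0\in(0,1)$. Below, neither the constants $C$ nor the meaning of ``$n$ large''
depends on $\la\in[\la_0,1]$. Let $n\in\caln$ be large, and put $\ell=\log n$, $Q=Q_{\ep_n}$
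and
\[
\Lambda_n=\{\la\in[\la_0,1]:I_n(\la)\le\ell\}.
\]
For $\la\in\Lambda_n$ we have $\E_\la[T_i(n)]\le\ell/D_{\la_0}$. By Prop.\,\ref{tools}\,(iii),
\eqref{geps} and $\ep_n\le2/\ell$, the laws of the history of $n$ rounds satisfy
\begin{equation}\label{klbound}
D(P_\la\Vert Q)\le I_n(\la)+C .
\end{equation}

\emph{A likely event.} Put $\chi=2\E_G[z_1(X,\mu^*)^2]\in[2,\infty)$ and
$t_0=\lfloor\ell/(2\log\chi)\rfloor$, and let $A=\{t_0\le T_i(n)\le n/2\}$. By \eqref{geps}
and $\ep_n\le\frac12$,
\[
\E_{G_{\ep_n}}\bigl[(\rd G^\la/\rd G_{\ep_n})^2\bigr]\le2\E_G[z_\la(X,\mu^*)^2]\le\chi .
\]
The event $\{T_i(n)<t_0\}$ is determined by the first $t_0$ rewards of arm $i$, the rewards
of the other arms and the randomization of the policy. The Cauchy--Schwarz inequality and
Lemma~\ref{lem_budget} therefore give
\[
P_\la[T_i(n)<t_0]\le\bigl(\chi^{t_0}Q[T_i(n)\le n/2]\bigr)^{1/2}\le C\ell^{\beta/2}n^{-1/4}.
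\]
For $\la\in\Lambda_n$, Markov's inequality gives $P_\la[T_i(n)>n/2]\le C\ell/n$. Hence
$P_\la[A]\ge1-1/\ell$ for all $\la\in\Lambda_n$ when $n$ is large.

\emph{Part (i).} Let $\la\in\Lambda_n$ and apply Lemma~\ref{lem_dv} with $\phi=0$. By
\eqref{klbound} and $I_n(\la)\le\ell$,
\[
-\log Q[A]\le\frac{I_n(\la)+C}{1-1/\ell}\le I_n(\la)+C'.
\]
With Lemma~\ref{lem_budget} this gives $I_n(\la)\ge\ell-\beta\log\ell-C$. The same inequality
is trivial for $\la\in[\la_0,1]\setminus\Lambda_n$. Since $\la_0$ is arbitrary, (i) follows.

\emph{Part (ii).} We have $G^\la((-\infty,\mu^*))=c_0+c_1\la$, where $c_0=G((-\infty,\mu^*))$
and $c_1=\E_G[(\mu^*-X)\vee0]/(1-\mu^*)>0$. Define
\[
\hat\la=\frac1{c_1}\Bigl(\frac1{t_0}\sum_{t=1}^{t_0}\id[X_{i,t}<\mu^*]-c_0\Bigr),\qquad
\phi_\la=\sqrt\ell\,|\hat\la-\la| .
\]
On $A$ these are bounded functions of the history. Under $P_\la$ the estimator $\hat\la$ is
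unbiased with variance at most $1/(4c_1^2t_0)$, so $\E_\la[\phi_\la]\le C$. Applying
Lemma~\ref{lem_dv} as before, now with $\phi=\phi_\la$, we obtain
\[
\e^{-I_n(\la)}\le C\,\E_Q[\e^{-\phi_\la}\id_A]\qquad(\la\in\Lambda_n).
\]
None of $Q$, $A$ and $\hat\la$ depends on $\la$, and
$\int_{\mathbb R}\e^{-\phi_\la}\rd\la=2/\sqrt\ell$. Outside $\Lambda_n$ we have
$\e^{\ell-I_n(\la)}\le1$. Fubini's theorem and Lemma~\ref{lem_budget} give
\[
\int_{\la_0}^1\e^{\ell-I_n(\la)}\rd\la\le1+\frac{Cn\,Q[A]}{\sqrt\ell}\le C'\ell^{\beta-1/2}.
\]
By Fatou's lemma, for almost every $\la\in[\la_0,1]$,
\[
\liminf_{n\in\caln,\,n\to\infty}
\exp\bigl\{\log n-(\beta-\tfrac12)\log\log n-I_n(\la)\bigr\}<\infty .
\]
This is the assertion of (ii) on $[\la_0,1]$. Let $\la_0\downarrow0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_fail}]
Let arm $1$ satisfy $P[1-X>y]=y^{-\alpha}$ for $y\ge1$. Let arm $2$ always return $1-c$, where
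$c=1+\alpha/(\alpha-1)$. Then $\Delta_2=1$. Let $E$ be the event that $1-X_{1,t}>cn$ for some
$t\le n/2$. Its probability is $\Omega(n^{1-\alpha})$, so it suffices to show that
$T_2(n)\ge n/4-1$ on $E$.

Write $\hat F_k$ for the current empirical distribution of arm $k$ and $\hat\mu^*$ for the
largest empirical mean. On $E$, whenever $n/2\le T_1\le n$, the empirical mean of arm $1$ is
below $1-c$. Then $\hat\mu^*=1-c$ and $\dmin(\hat F_2,\hat\mu^*)=0$.

IMED pulls an arm that minimizes $T_k\dmin(\hat F_k,\hat\mu^*)+\log T_k$. Within the first $n$
rounds it therefore pulls arm $2$ whenever $T_1>n/2$, and so $T_2(n)\ge n/2-1$.

DMED proceeds in loops, and each loop pulls every arm of a list once. An arm with
$\dmin(\hat F_k,\hat\mu^*)=0$ at the end of a loop is on the next list. So arm $2$ is pulled in
every complete loop after the one in which $T_1$ reaches $n/2$. Hence
$T_1(n)\le n/2+2+T_2(n)$, that is, $T_2(n)\ge n/4-1$.
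\end{proof}

\end{document}
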